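\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{parskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Xl}{\underline X}
\newcommand{\Xu}{\overline X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of non-extensive condensation\\ in reinforced branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a reinforced branching process, families grow at rates given by independent fitness values and found new families as they grow. Dereich, Mailler and M\"orters showed that, for bounded fitness with a regularly varying tail, the largest families have a Poisson limit and none of them holds a positive share of the population, even in the condensation phase. We give a short, self-contained proof of these results. The birth times, which carry all the dependence between families, are replaced by their best and worst cases. This traps the point process of families between two sums of independent random variables, and dominated convergence then gives the Poisson limit directly on the compactified space. The growth rate of the population comes from a martingale law of large numbers and three test functions. Neither general branching process theory nor a coupling is needed.
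\end{abstract}

\section{Background and motivation}

Is a condensate in a growing population carried by one family, or shared among many? For reinforced branching processes this was settled by Dereich, Mailler and M\"orters~\cite{DMM}. The purpose of this note is to reach their results by a much shorter route.

Fix $\beta,\gamma\in(0,1]$ with $\beta+\gamma\ge1$, and a probability measure $\mu$ on $(0,1)$ with essential supremum one. The population is made up of families. Each begins with one member and receives an independent fitness with law~$\mu$, and there is one family at time zero. Nobody dies. A family of fitness $x$ and current size $k$ has birth events at rate $xk$. At each such event, independently of the past, at least one of two things happens:
\begin{itemize}
\item the family gains a member, which has probability $\gamma$;
\item a new family is founded, which has probability $\beta$.
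\end{itemize}
Three special cases explain the interest in the model.

{\bf Example 1:} \emph{Selection and mutation.} If $\gamma=1-\beta$, every child either inherits the fitness of its parent or mutates to a fresh one. This is a stochastic relative of Kingman's model~\cite{Kingman}.

{\bf Example 2:} \emph{The Bianconi--Barab\'asi tree.} If $\beta=\gamma=1$, read families as vertices and sizes as degrees. At the birth events one sees the preferential attachment tree of~\cite{BB}, for which Borgs et al.~\cite{BCDR} proved condensation. Their result was extended to a wide class of attachment rules by Dereich and Ortgiese~\cite{DO}. In~\cite{BB} the condensate was attributed to a single vertex, which is refuted in~\cite{DMM}.

{\bf Example 3:} \emph{Urns.} For general parameters the jump chain is a P\'olya urn with an ever increasing number of colours, each having a random weight.

The Poisson limit of~\cite{DMM} has since been carried over to other growth processes by Mailler, M\"orters and Senkevich~\cite{MMS,Senkevich}. Their hypothesis on the birth times fails in the condensation phase of the present model, see Remark~\ref{rem:mms}.

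\section{Statement of the results}

We number the families in order of foundation and write
\begin{itemize}
\item $\tau_n$, $F_n$ and $Z_n(t)$ for the birth time, fitness and size at time $t$ of family $n$, with $Z_n(t)=0$ for $t<\tau_n$;
\item $M(t)$ and $N(t)$ for the numbers of families and of individuals at time $t$;
\item $\Xi_t=N(t)^{-1}\sum_n Z_n(t)\,\delta_{F_n}$ for the empirical fitness distribution.
\end{itemize}
The phase of the system is determined by the function
\[
\phi(\theta)=\beta\int\frac{x}{\theta-\gamma x}\,d\mu(x),\qquad \theta\ge\gamma .
\]
It maps $[\gamma,\infty)$ continuously to $(0,\infty]$, decreases strictly, and has $\phi(\beta+\gamma)<1$. Let $\lambda\in[\gamma,\beta+\gamma)$ be the smallest $\theta\ge\gamma$ with $\phi(\theta)\le1$; this is the number $\lambda^\star$ of~\cite{DMM}. If
\begin{equation}\label{cond}\tag{Cond}
\phi(\gamma)<1,
\end{equation}
then $\lambda=\gamma$. Otherwise $\lambda$ is the unique solution of $\phi(\lambda)=1$.

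\begin{thm}[The two phases]\label{th:cond}
Almost surely, $\int x\,d\Xi_t(x)\to\lambda/(\beta+\gamma)$ and $\Xi_t$ converges weakly on $[0,1]$ to the probability measure
\[
\pi(dx)=\frac{\beta}{\beta+\gamma}\,\frac{\lambda}{\lambda-\gamma x}\,\mu(dx)+\frac{\gamma\,(1-\phi(\lambda))}{\beta+\gamma}\,\delta_1(dx).
\]
In particular, $\pi$ has an atom at one if and only if \eqref{cond} holds.
\end{thm}

For the remaining results we assume that, for some $\alpha>0$ and some $\ell$ varying slowly at zero,
\begin{equation}\label{rv}\tag{RV}
\mu(1-\eps,1)=\eps^\alpha\ell(\eps).
\end{equation}
A family whose fitness is within $1/t$ of one grows until time $t$ almost as if its fitness were one. The first such families should appear around the time
\[
T(t)=\tau_{n(t)},\qquad\text{where}\quad n(t)=\big\lceil 1/\mu(1-t^{-1},1)\big\rceil .
\]
This suggests describing the population by the point process
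\[
\Gamma_t=\sum_{n=1}^{M(t)}\delta\big(\tau_n-T(t),\ (t-\tau_n)(1-F_n),\ e^{-\gamma(t-T(t))}Z_n(t)\big),
\]
where $\delta(\cdot)$ denotes a unit mass.

\begin{thm}[Poisson limit]\label{th:poisson}
Assume \eqref{rv}. As $t\to\infty$, the process $\Gamma_t$ converges in distribution, for the vague topology on $[-\infty,\infty]\times[0,\infty]\times(0,\infty]$, to the Poisson process with intensity
\[
d\zeta(s,f,z)=\lambda e^{\lambda s}\,\alpha f^{\alpha-1}\,e^{\gamma(s+f)}\exp\big(-ze^{\gamma(s+f)}\big)\,ds\,df\,dz .
\]
\end{thm}

\begin{cor}[The largest family]\label{cor}
Assume \eqref{rv}. Let $V(t)$ and $S(t)$ be the fitness and birth time of the largest family at time $t$, with ties broken arbitrarily. The following limits hold in distribution.
\begin{itemize}
\item[(i)] $e^{-\gamma(t-T(t))}\max_n Z_n(t)\Rightarrow W^{-\gamma/\lambda}$, where $W$ is exponential with rate $\Lambda=\Gamma(\alpha+1)\,\Gamma(1+\lambda/\gamma)\,\lambda^{-\alpha}$.
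\item[(ii)] $t(1-V(t))\Rightarrow V$, where $V$ has the Gamma density $\lambda^\alpha f^{\alpha-1}e^{-\lambda f}/\Gamma(\alpha)$ on $(0,\infty)$.
\item[(iii)] $S(t)-T(t)\Rightarrow U$ for a real random variable $U$.
\end{itemize}
\end{cor}

\begin{thm}[No family is macroscopic]\label{th:nowinner}
Assume \eqref{rv}. Then $\max_n Z_n(t)/N(t)\to0$ in probability as $t\to\infty$.
\end{thm}

\begin{remark}
These are the four results of \cite[Section~2]{DMM}. There $\alpha>1$ is assumed and (ii) is stated under~\eqref{cond}. We shall not need either restriction.
\end{remark}

\begin{remark}
In~\cite{DMM}, Theorem~\ref{th:cond} rests on Nerman's strong law~\cite{Nerman} and two couplings with truncated models. Theorem~\ref{th:poisson} is first proved locally, by Kallenberg's criterion and an approximation lemma, and is then extended by three separate estimates for unfit, late and early families. The main new point here is the pair of bounds~\eqref{sandwich}, which treats all families at once. The passage from local to global convergence then reduces to checking that one explicit set has finite measure.

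From~\cite{DMM} we keep the construction by Yule processes, the use of the maximum of the Yule martingale, the form of the birth time estimate, and the idea that the small points of the Poisson process have an infinite sum. Section~\ref{sec:cond} is a shortened form of the bootstrap of Dereich and Ortgiese \cite[Section~4]{DO}. In their model they prove the bounds of Lemma~\ref{lem:bounds} for intervals, and combine them with the total mass as we do. We obtain the bounds by iterating a one-line inequality and use them directly at the upper and lower limits. This removes the stochastic approximation lemma, the discretisation and the fixed point iteration.
\end{remark}

Section~\ref{sec:cond} proves Theorem~\ref{th:cond}, and Section~\ref{sec:times} turns it into an estimate for the birth times. Theorem~\ref{th:poisson} is proved in Section~\ref{sec:poisson}, and its two consequences in Section~\ref{sec:nonext}. We close with some open problems. Only textbook results are used without proof.

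\section{Proof of the condensation phenomenon}\label{sec:cond}

\subsection{Two bounds for test functions}

Let $\sigma_k$ be the time of the $k$th birth event, with $\sigma_0=0$. For $h\in C[0,1]$ put
\[
X_k(h)=\sum_n Z_n(\sigma_k)\,h(F_n).
\]
We write $x$ for the identity function, so that $R_k=X_k(x)$ is the total birth rate after $k$ events. As $0<R_k\le X_k(1)\le 2k+1$, all $\sigma_k$ are finite and $\sigma_k\to\infty$, almost surely.

The next event takes place in family $n$ with probability $F_nZ_n(\sigma_k)/R_k$. Given the past, the increment $X_{k+1}(h)-X_k(h)$ therefore has mean $\beta\int h\,d\mu+\gamma X_k(xh)/R_k$, and it is bounded by $2\|h\|_\infty$. A martingale with bounded increments is almost surely $o(k)$, so
\begin{equation}\label{lln}
\frac{X_k(h)}k=\beta\int h\,d\mu+\frac\gamma k\sum_{j<k}\frac{X_j(xh)}{R_j}+o(1)\qquad\text{almost surely.}
\end{equation}
The three explicit terms are linear in $h$ and bounded by $3\|h\|_\infty$. Since $C[0,1]$ is separable, one null set serves for all $h$, and we argue pathwise outside it.

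Let $\Xl(h)$ and $\Xu(h)$ be the lower and upper limits of $X_k(h)/k$, and put $\theta_-=\Xl(x)$ and $\theta_+=\Xu(x)$. Taking $h=1$ and $h=x$ in \eqref{lln} gives
\[
X_k(1)/k\to\beta+\gamma\qquad\text{and}\qquad 0<\beta\int x\,d\mu\le\theta_-\le\theta_+\le2 .
\]

\begin{lem}\label{lem:bounds}
Let $h\in C[0,1]$ be nonnegative.
\begin{itemize}
\item[(a)] If $\theta_+\ge\gamma$, then $\displaystyle \Xl(h)\ge\beta\int \frac{\theta_+\,h(x)}{\theta_+-\gamma x}\,d\mu(x)$.
\item[(b)] If $h(x)=0$ whenever $\gamma x\ge\theta_-$, then $\displaystyle \Xu(h)\le\beta\int_{\{\gamma x<\theta_-\}}\frac{\theta_-\,h(x)}{\theta_--\gamma x}\,d\mu(x)$.
\end{itemize}
\end{lem}

\begin{proof}
The limit points of Ces\`aro averages lie between the lower and upper limits of the sequence being averaged. Hence \eqref{lln} gives, for every continuous $h\ge0$,
\[
\Xl(h)\ge\beta\int h\,d\mu+\Xl\Big(\frac{\gamma x}{\theta_+}\,h\Big),\qquad
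\Xu(h)\le\beta\int h\,d\mu+\Xu\Big(\frac{\gamma x}{\theta_-}\,h\Big).
\]
Iterate and sum the geometric series. In (a) the remainder after $j$ steps is nonnegative. In (b) it is at most $2\|(\gamma x/\theta_-)^jh\|_\infty$, which tends to zero by Dini's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cond}}

We first show that $\theta_-\ge\gamma$. Suppose that $b=\theta_-/\gamma<1$ and take $h=(b-x)_+$. Part (b) gives $\Xu(h)\le\beta b\,\mu(0,b)<\beta b$. Since $x\ge b-h$, we reach the contradiction
\[
\theta_-\ge b(\beta+\gamma)-\Xu(h)>b\gamma=\theta_- .
\]
Now apply (a) with $h=x$ and with $h=1-x$. Using $\frac{\theta(1-x)}{\theta-\gamma x}=1-\frac{(\theta-\gamma)x}{\theta-\gamma x}$, we get
\[
\theta_-\ge\theta_+\,\phi(\theta_+)\qquad\text{and}\qquad \beta+\gamma-\theta_+\ge\beta-(\theta_+-\gamma)\,\phi(\theta_+).
\]
The first inequality implies $\phi(\theta_+)\le1$. The second says that $(\theta_+-\gamma)(\phi(\theta_+)-1)\ge0$. Thus $\theta_+=\gamma$ or $\phi(\theta_+)=1$. In both cases $\theta_+=\lambda$ and $\theta_-\ge\theta_+$, so
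\begin{equation}\label{rate}
R_k/k\to\lambda\qquad\text{almost surely.}
\end{equation}
For $\sigma_k\le t<\sigma_{k+1}$ we have $\int h\,d\Xi_t=X_k(h)/X_k(1)$, so the mean fitness converges as claimed. If $h\ge0$ and $h(1)=0$, the bounds (a) and (b) now both apply and agree, giving $\int h\,d\Xi_t\to\int h\,d\pi$. The same holds for $h=1$, because $\beta\int\frac{\lambda}{\lambda-\gamma x}\,d\mu=\beta+\gamma\phi(\lambda)$ shows that $\pi$ has mass one. These functions span $C[0,1]$.\qed

\section{Estimates for the birth times}\label{sec:times}

The next proposition is all that we shall need to know about the $\tau_n$. It is an almost sure form of \cite[Proposition~4.1]{DMM}.

\begin{prop}\label{prop:times}
Almost surely, as $m\to\infty$,
\[
\Delta_m:=\sup_{n\ge1}\frac{|\tau_n-\tau_m-\lambda^{-1}\log(n/m)|}{1+|\log(n/m)|}\longrightarrow0 .
\]
\end{prop}

\begin{proof}
The variables $w_k=R_k(\sigma_{k+1}-\sigma_k)$ are independent standard exponentials. The series $\sum_{k\ge1}(w_k-1)/k$ has summable variances, so it converges almost surely. Together with \eqref{rate} this gives, as $i\to\infty$ and uniformly in $j\ge i$,
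\[
\sigma_j-\sigma_i=\big(\lambda^{-1}+o(1)\big)\sum_{i\le k<j}\frac{w_k}k=\big(\lambda^{-1}+o(1)\big)\big(\log(j/i)+o(1)\big).
\]
Birth events found families independently with probability $\beta$, so $\tau_n=\sigma_{k(n)}$ with $k(n)\sim n/\beta$ almost surely. Put $d_n=\tau_n-\lambda^{-1}\log n$. It follows that for every $\eps>0$ there is a random $n_0$ such that
\[
|d_n-d_m|\le\eps\big(1+|\log(n/m)|\big)\qquad\text{for all }n,m\ge n_0 .
\]
For the finitely many $n<n_0$ and all large $m$ we then have
\[
|d_n-d_m|\le|d_n-d_{n_0}|+\eps\big(1+\log(m/n_0)\big)\le2\eps\big(1+\log(m/n)\big).
\]
Hence $\Delta_m\le2\eps$ for all large $m$.
\end{proof}

\begin{remark}\label{rem:mms}
In~\cite{MMS} the sequence $d_n$ is assumed to converge. Under \eqref{cond} this would make $\sum_ne^{-\gamma\tau_n}$ diverge like the harmonic series. But a family of age $a$ founds others at mean rate $\beta\int xe^{\gamma xa}\,d\mu(x)$, and summing over generations gives $\E\sum_ne^{-\gamma\tau_n}=\sum_{j\ge0}\phi(\gamma)^j<\infty$.
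\end{remark}

\section{Proof of the Poisson limit}\label{sec:poisson}

From now on we assume \eqref{rv} and abbreviate $m=n(t)$ and $T=T(t)=\tau_m$.

\subsection{The construction of the model}

The birth rate of a family depends only on its own fitness and size. The population can therefore be assembled from independent, identically distributed life histories, the $n$th of which is started at time $\tau_n$. A life history lists a fitness, the ages at which the family grows, and the ages at which it founds other families. In this construction
\[
Z_n(t)=Y_n\big(\gamma F_n(t-\tau_n)\big)\qquad\text{for }t\ge\tau_n,
\]
where the $(F_n,Y_n)$ are independent copies of a pair $(F,Y)$. Here $F$ has law $\mu$, and $Y$ is an independent Yule process of rate one with $Y(0)=1$.

Recall from \cite[Chapter~III]{AN} that $Y(a)$ is geometric with mean $e^a$, and that $e^{-a}Y(a)$ is a martingale converging almost surely to a standard exponential variable $\xi$. The geometric law shows that this martingale is bounded in every $L^p$ with $p<\infty$. By Doob's inequality,
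\[
A=\sup_{a\ge0}e^{-a}Y(a)
\]
has finite moments of all orders.

We parametrise the fitness by quantiles. Let $H(\eps)=\P(1-F\le\eps)$, and for $0<v<m$ let
\[
x_t(v)=1-\inf\{\eps\colon H(\eps)\ge v/m\},\qquad f_t(v)=t\,(1-x_t(v)).
\]
If $v$ is uniform on $(0,m)$, then $x_t(v)$ has law $\mu$.

\begin{lem}\label{lem:quantile}
For every $v>0$ we have $f_t(v)\to v^{1/\alpha}$. Moreover, there are constants $C,\kappa>0$ such that $v\le C(1+f_t(v))^\kappa$ for all large $t$ and all $v\in(0,m)$.
\end{lem}

\begin{proof}
For every $\eta>0$ we have $\mu(1-\eps,1)\le H(\eps)\le\mu(1-(1+\eta)\eps,1)$. By \eqref{rv}, therefore, $H(\eps)\sim\mu(1-\eps,1)$ as $\eps\downarrow0$, and $mH(y/t)\to y^\alpha$ for every $y>0$. The first claim follows, since $f_t(v)\le y$ is equivalent to $v\le mH(y/t)$.

The ratio $H(2\eps)/H(\eps)$ converges as $\eps\downarrow0$ and is at most $1/H(\eps)$. It is thus bounded on $(0,\infty)$, say by $2^\kappa$. Repeated doubling gives
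\[
v\le mH\big(f_t(v)/t\big)\le 2^\kappa(1+f_t(v))^\kappa\,mH(1/t),
\]
and $mH(1/t)\to1$.
\end{proof}

\subsection{Bounds by independent sums}

Fix a continuous function $g\ge0$ with compact support in $[-\infty,\infty]\times[0,\infty]\times(0,\infty]$. Choose $c>0$ such that $g(s,f,z)=0$ for $z\le c$. By the Laplace functional criterion for point processes \cite[Propositions~3.6 and~3.19]{Resnick}, Theorem~\ref{th:poisson} follows once we show, for every such $g$, that
\begin{equation}\label{laplace}
\E\exp\Big(-\int g\,d\Gamma_t\Big)\longrightarrow\exp\Big(-\int(1-e^{-g})\,d\zeta\Big)>0 .
\end{equation}

Define
\[
\Phi(s,r,x,Y)=g\Big(s,\ (r-s)(1-x),\ e^{-\gamma r}\,Y\big(\gamma x(r-s)\big)\Big)\qquad\text{if }s\le r,
\]
and $\Phi=0$ if $s>r$. Then
\[
\int g\,d\Gamma_t=\sum_{n\ge1}\Phi(\tau_n-T,\,t-T,\,F_n,\,Y_n).
\]
The summands are dependent only through their first two arguments, which we now locate.

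Regular variation gives $\log m\sim\alpha\log t$. Proposition~\ref{prop:times}, with $n=1$, then shows that $T/t\to0$ almost surely. Hence there are deterministic numbers $\eps_t>0$, tending to zero, such that the event
\[
G_t=\{\Delta_m<\eps_t,\ T<\eps_t\,t\}
\]
has probability tending to one. On $G_t$ we have $(\tau_n-T,\,t-T)\in I_t(n/m)$ for \emph{every} $n\ge1$, where $I_t(u)$ is the deterministic rectangle
\[
I_t(u)=\big\{(s,r)\colon |s-\lambda^{-1}\log u|<\eps_t(1+|\log u|),\ |r-t|<\eps_t\,t\big\}.
\]
Let $g_t^-(u,x,Y)$ and $g_t^+(u,x,Y)$ be the infimum and supremum of $\Phi(s,r,x,Y)$ over $(s,r)\in I_t(u)$. They are measurable: the rectangle is open and $Y$ is right-continuous, so it suffices to use rational $(s,r)$. We obtain
\begin{equation}\label{sandwich}
\Sigma_t^-\le\int g\,d\Gamma_t\le\Sigma_t^+\quad\text{on }G_t,\qquad\text{where}\quad\Sigma_t^\pm=\sum_{n\ge1}g_t^\pm(n/m,F_n,Y_n).
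\end{equation}
Each of the sums $\Sigma_t^\pm$ has independent terms, so
\begin{equation}\label{product}
\E\, e^{-\Sigma_t^\pm}=\prod_{n\ge1}(1-p^\pm_{t,n}),\qquad\text{where}\quad p^\pm_{t,n}=\E\big[1-e^{-g_t^\pm(n/m,F,Y)}\big].
\end{equation}

\subsection{Passing to the limit}

We write the $p^\pm_{t,n}$ as integrals over a space that does not depend on $t$. On the set of triples $(u,v,Y)$ with $u,v>0$, let $\nu$ be the product of Lebesgue measure in $u$ and $v$ with the law of $Y$. Put $u_t=\lceil um\rceil/m$ and
\[
\psi_t^\pm(u,v,Y)=1-\exp\big(-g_t^\pm(u_t,x_t(v),Y)\big)\qquad\text{if }v<m,
\]
with $\psi_t^\pm=0$ otherwise. Then
\begin{equation}\label{strip}
p^\pm_{t,n}=\int_{\{n-1<um\le n\}}\psi_t^\pm\,d\nu .
\end{equation}

\begin{lem}\label{lem:dct}
\
\begin{itemize}
\item[(a)] For $\nu$-almost every $(u,v,Y)$, both $\psi_t^-$ and $\psi_t^+$ converge to $1-\exp\big(-g(s,f,\xi e^{-\gamma(s+f)})\big)$, where $s=\lambda^{-1}\log u$ and $f=v^{1/\alpha}$.
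\item[(b)] There is a set $D$ with $\nu(D)<\infty$ such that $0\le\psi_t^-\le\psi_t^+\le\one_D$ for all large $t$.
\end{itemize}
\end{lem}

\begin{proof}
Write $x=x_t(v)$. Both parts come from the following identity for the third argument of $g$ in $\Phi$:
\begin{equation}\label{size}
e^{-\gamma r}\,Y(a)=e^{-a}Y(a)\cdot e^{-\gamma\,[\,s+(r-s)(1-x)\,]},\qquad\text{where }a=\gamma x(r-s).
\end{equation}

(a) Let $(s,r)\in I_t(u_t)$ depend on $t$ in an arbitrary way. Then $s\to\lambda^{-1}\log u$ and $r/t\to1$. By Lemma~\ref{lem:quantile}, we have $(r-s)(1-x)\to v^{1/\alpha}$ and $a\to\infty$, so that $e^{-a}Y(a)\to\xi>0$. By \eqref{size} and the continuity of $g$, the value of $\Phi$ has the same limit for all such choices. The infimum and the supremum therefore have this limit too.

(b) Let $t$ be so large that Lemma~\ref{lem:quantile} applies and $\eps_t\le\frac14$; then also $\lambda\eps_t\le\frac12$. Put $L=\gamma^{-1}\log\max\{A/c,1\}$. If $\psi_t^+(u,v,Y)>0$, then the expression \eqref{size} exceeds $c$ for some $(s,r)\in I_t(u_t)$ with $s\le r$. For this pair,
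\begin{equation}\label{constraint}
s\ \le\ s+(r-s)(1-x)\ =\ xs+r(1-x)\ <\ L .
\end{equation}
As $u_t\ge u$ and $y\mapsto y-\frac12|y|$ is increasing, the definition of $I_t(u_t)$ gives
\begin{equation}\label{lower}
\lambda s>\log u-\tfrac12\big(1+|\log u|\big).
\end{equation}
Combining \eqref{lower} with $s<L$ yields $u<e^{2\lambda L+1}$. Combining it with $r(1-x)<L-xs$ and $r>t/2$ yields
\[
f_t(v)=t(1-x)<2L+\tfrac3\lambda\big(1+|\log u|\big).
\]
By Lemma~\ref{lem:quantile}, the point $(u,v,Y)$ thus lies in
\[
D=\big\{u<e^{2\lambda L+1},\ \ v\le C_1(1+L+|\log u|)^\kappa\big\},
\]
for a constant $C_1$ not depending on $t$. Finally, for another constant $C_2$,
\[
\nu(D)=C_1\,\E\int_0^{e^{2\lambda L+1}}(1+L+|\log u|)^\kappa\,du\le C_2\,\E\big[(1+L)^\kappa e^{2\lambda L}\big],
\]
which is finite because $A$ has moments of all orders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:poisson}]
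The substitutions $u=e^{\lambda s}$, $v=f^\alpha$ and $\xi=ze^{\gamma(s+f)}$ turn $du\,dv\,e^{-\xi}d\xi$ into $d\zeta(s,f,z)$. By \eqref{strip}, Lemma~\ref{lem:dct} and dominated convergence,
\[
\sum_{n\ge1}p^\pm_{t,n}=\int\psi_t^\pm\,d\nu\longrightarrow\int(1-e^{-g})\,d\zeta<\infty .
\]
Moreover, $p^\pm_{t,n}$ is at most the $\nu$-measure of the part of $D$ in which $u$ lies in an interval of length $1/m$. As $\nu(D)<\infty$, this tends to zero uniformly in $n$. Both products in \eqref{product} therefore converge to the right-hand side of \eqref{laplace}. Since $\P(G_t)\to1$, the bounds \eqref{sandwich} give \eqref{laplace}.
\end{proof}

\section{Proof of non-extensiveness}\label{sec:nonext}

Put $\rho=\lambda/\gamma\ge1$. Integrating out $s$ by the substitution $\xi=ze^{\gamma(s+f)}$, we find that the $(f,z)$-marginal of $\zeta$ is the product measure
\begin{equation}\label{marginal}
\frac{\lambda^\alpha f^{\alpha-1}e^{-\lambda f}}{\Gamma(\alpha)}\,df\ \otimes\ \Lambda\,\rho\,z^{-\rho-1}\,dz .
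\end{equation}

\subsection{Proof of Corollary~\ref{cor}}

By \eqref{marginal}, the limiting Poisson process almost surely has a unique point $(U,V,Z)$ with largest third coordinate, and all its coordinates are finite. The sets $\{z\ge c\}$ are compact, so the top point depends vaguely continuously on the point measure at such configurations. The top point of $\Gamma_t$ therefore converges in distribution to $(U,V,Z)$. This proves (iii), and (i) follows from $\P(Z\le z)=\exp(-\Lambda z^{-\rho})$. By the product form of \eqref{marginal}, the variable $V$ has the density given in (ii). Since $(t-S(t))(1-V(t))\Rightarrow V$ and $S(t)/t\to0$ in probability, (ii) follows as well.\qed

\subsection{Proof of Theorem~\ref{th:nowinner}}

For $c>0$ let $g_c(s,f,z)=\min\{(z-c)_+,1\}$. This function is continuous, compactly supported and at most $z$, so $e^{-\gamma(t-T)}N(t)\ge\int g_c\,d\Gamma_t$. Apply \eqref{laplace} to $g_c$ and let $c\downarrow0$. By monotone convergence and \eqref{marginal},
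\[
\limsup_{t\to\infty}\E\exp\big(-e^{-\gamma(t-T)}N(t)\big)\le\exp\Big(-\Lambda\rho\int_0^1(1-e^{-z})\,z^{-\rho-1}\,dz\Big)=0,
\]
the integral being infinite because $\rho\ge1$. Thus $e^{-\gamma(t-T)}N(t)\to\infty$ in probability. On the other hand, $e^{-\gamma(t-T)}\max_nZ_n(t)$ has a finite limit in distribution by Corollary~\ref{cor}(i). The quotient tends to zero in probability.\qed

\section{Open problems}

\subsubsection*{Growth and shape of the condensate}
The estimate in Proposition~\ref{prop:times} is too crude to give the precise order of $N(t)$ or the shape of the condensate. The conjectures on these questions in \cite[Section~8]{DMM} are not addressed here.

\subsubsection*{Other fitness distributions}
Sections~\ref{sec:cond} and~\ref{sec:times} make no use of \eqref{rv}. The argument of Section~\ref{sec:poisson}, however, relies on the competing families being born in a time window of bounded length. For lighter tails the window can be unbounded, see~\cite{MMS}. Is there an equally short proof of Theorem~\ref{th:nowinner} that covers every bounded fitness distribution?

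\begin{thebibliography}{10}

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BB} G.~Bianconi and A.-L. Barab\'asi. Bose--Einstein condensation in complex networks. \emph{Phys. Rev. Lett.} 86 (2001), 5632--5635.

\bibitem{BCDR} C.~Borgs, J.~Chayes, C.~Daskalakis and S.~Roch. First to market is not everything: an analysis of preferential attachment with fitness. In \emph{Proc. 39th ACM Symposium on Theory of Computing} (2007), 135--144.

\bibitem{DMM} S.~Dereich, C.~Mailler and P.~M\"orters. Nonextensive condensation in reinforced branching processes. \emph{Ann. Appl. Probab.} 27 (2017), 2539--2568. Numbering refers to arXiv:1601.08128.

\bibitem{DO} S.~Dereich and M.~Ortgiese. Robust analysis of preferential attachment models with fitness. \emph{Combin. Probab. Comput.} 23 (2014), 386--411. Numbering refers to arXiv:1302.3385.

\bibitem{Kingman} J.~F.~C. Kingman. A simple model for the balance between selection and mutation. \emph{J. Appl. Probab.} 15 (1978), 1--12.

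\bibitem{MMS} C.~Mailler, P.~M\"orters and A.~Senkevich. Competing growth processes with random growth rates and random birth times. \emph{Stochastic Process. Appl.} 135 (2021), 183--227.

\bibitem{Nerman} O.~Nerman. On the convergence of supercritical general (C-M-J) branching processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 365--395.

\bibitem{Resnick} S.~I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, 1987.

\bibitem{Senkevich} A.~Senkevich. \emph{Competing Growth Processes with Applications to Networks}. PhD thesis, University of Bath.

\end{thebibliography}

\end{document}
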